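\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\renewcommand{\o}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\map}{\dashrightarrow}
\newcommand{\simq}{\sim_{\q}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\up}[1]{\lceil #1\rceil_{\Phi}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\dv}{\operatorname{div}}
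\newcommand{\coeff}{\operatorname{coeff}}
\newcommand{\proj}{\operatorname{Proj}}

\begin{document}

\title{Pluricanonical systems of semi-log-canonical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The canonical ring of a semi-log-canonical pair need not be finitely generated. We show that it is always an increasing union of canonical rings of semi-log-canonical good minimal models with controlled coefficients. We deduce that a pluricanonical system of bounded degree defines the Iitaka fibration of every projective semi-log-canonical pair.
\end{abstract}

\maketitle

For normal log canonical pairs, the basic questions about pluricanonical systems have recently been answered. Good minimal models exist \cite{oai-mm, oai-ab}, so the canonical ring is finitely generated. Moreover, the Iitaka fibration is given by a system whose degree depends only on the dimension and on the coefficients \cite{oai-iit}; see also \cite{unif}. For pairs of general type this goes back to \cite{hmx}, and the approach through the canonical bundle formula to \cite{fm, bz}.

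For semi-log-canonical pairs already the first of these statements fails. Koll\'ar found normal crossing surfaces whose canonical ring is not finitely generated \cite{k-two}. Ambro and Koll\'ar construct minimal models when the MMP of the normalization avoids the generic points of all log centers on the conductor \cite{ak}, and Landi obtains finite generation under related assumptions \cite{lan1, lan2}. The index is bounded when the log canonical class is numerically trivial \cite{oai-ind}.

This note treats arbitrary projective slc pairs, with no assumption on nefness or on base loci. Since one minimal model cannot carry all pluricanonical forms, we ask for a sequence of them.

\begin{ques}\label{q1}
Is the canonical ring of an slc pair a union of canonical rings of slc good minimal models? Can the coefficients of these models be controlled?
\end{ques}

\begin{notation}\label{not}
We work over $\C$ and use the terminology of \cite{km, k-book}. Boundaries have rational coefficients. Slc pairs are pure dimensional but need not be connected. A {\it good minimal model} is a projective slc pair whose log canonical class is semiample. We write $c(E,X,\Delta):=-a(E,X,\Delta)$ for the coefficient of a divisor $E$ in the crepant pull-back of $\Delta$. Set
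$$
R_m(X,\Delta):=H^0\bigl(X,\o_X(mK_X+\lfloor m\Delta\rfloor)\bigr)
\qtq{and}
R(X,\Delta):=\textstyle\bigoplus_{m\ \rm even}R_m(X,\Delta).
$$
Odd degrees are omitted only to avoid signs. Let $(\bar X,\bar D+\bar\Delta)$ be the normalization, with conductor $\bar D$, and let $\tau$ be the gluing involution of $\bar D^n$. For even $m$, the space $R_m(X,\Delta)$ consists of those elements of $R_m(\bar X,\bar D+\bar\Delta)$ whose residue on $\bar D^n$ is $\tau$-invariant \cite[5.8]{k-book}.

Fix an integer $N\geq 1$ and consider the hyperstandard set
$$
\Phi:=\bigl\{1-\tfrac{j}{Nk}\ :\ j,k\in\z,\ 0\leq j\leq N,\ k\geq 1\bigr\}.
$$
Any finite subset of $\q\cap[0,1]$ lies in $\Phi$ for suitable $N$. The only accumulation point of $\Phi$ is $1$. For $b\leq 1$ let $\up{b}$ be the least element of $\Phi$ that is $\geq b$. Then $\up b=1$ iff $b=1$, and $\up b=0$ iff $b\leq 0$.

We need two facts from the theory of complements; cf.\ \cite{ps}.

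(\ref{not}.1) If an lc pair has coefficients in $\Phi$, then so does the different on a divisor with coefficient 1. Indeed, a coefficient $<1$ of the different has the form $1-(1-\sum\delta_i)/k$, where $\delta_i\in\Phi$ and $\sum \delta_i<1$ \cite[3.45]{k-book}. Elements of $\Phi\setminus\frac1N\z$ are $\geq\frac12$, so at most one of them occurs in the sum, and the claim follows.

(\ref{not}.2) If $\delta<1$ then $\lceil(m-1)\delta\rceil\geq\lfloor m\delta\rfloor$. Equality holds if $\delta=1-\frac{j}{Nk}\in\Phi$ and $N\mid m$, because then $\{m\delta\}\leq 1-\frac1k\leq\delta$.
\end{notation}

The reason for wanting control of the coefficients is the slc version of the effective Iitaka problem.

\begin{ques}\label{q2}
Is there an $m$, depending only on $\dim X$ and $N$, such that $R_m(X,\Delta)$ defines the Iitaka fibration of every projective slc pair $(X,\Delta)$ with coefficients in $\Phi$?
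\end{ques}

\begin{exmp}\label{ex}
The normal case does not answer Question \ref{q2}, even when $K_X$ is nef. Let $C$ be a curve of genus $\geq 2$ with involutions $\iota_1,\iota_2$ that generate a dihedral group $G$. Let $X_i$ be the quotient of $C\times\p^1$ by $(x,u)\mapsto(\iota_ix,u^{-1})$. The image of $C\times\{0,\infty\}$ is a copy of $C$. Gluing $X_1$ to $X_2$ along these copies gives a projective slc surface $X$. For even $m$,
$$
R_m(X_i,C)=H^0(C,mK_C)^{\iota_i}
\qtq{and}
R_m(X,0)=H^0(C,mK_C)^{G}.
$$
Turning sections on the normalization into sections on $X$ by taking norms multiplies the degree by $|G|/2$, which is unbounded.
\end{exmp}

\begin{defn}\label{strata}
A {\it stratum} of an slc pair $(X,\Delta)$ is an irreducible component or an lc center. A section $s\in R_m(X,\Delta)$ {\it vanishes} on a stratum $Z$ if a power of $s$ that is a section of a line bundle does. Let $E$ be an lc place of $(\bar X,\bar D+\bar\Delta)$ with image $Z$. Then $s$ vanishes on $Z$ iff $\res_Es=0$. If $Z$ is a component, we take $E=Z$ and $\res_Es=s|_Z$.

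Assume that $Z$ is not contained in the stable base locus of $K_X+\Delta$. The {\it Iitaka field} $k_Z\subset\C(Z)$ consists of the ratios $(s/s')|_Z$, where $s,s'$ are sections of the same degree and $s'$ does not vanish on $Z$. These are also the ratios of the residues along $E$.
\end{defn}

Both questions have a positive answer.

\begin{thm}\label{t1}
Let $(X,\Delta)$ be a projective slc pair with coefficients in $\Phi$. For every even $d>0$ with $R_d(X,\Delta)\neq 0$ there is a good minimal model $(X^d,\Delta^d)$ with the following properties.
\begin{enumerate}
\item $X^d$ is birational to the union of those components of $X$ on which $R_d(X,\Delta)$ is not identically zero.
\item The coefficients of $\Delta^d$ are in $\Phi$.
\item $R(X^d,\Delta^d)\subset R(X,\Delta)$, with equality in degree $d$.
\item If $d\mid d'$ then $R(X^d,\Delta^d)\subset R(X^{d'},\Delta^{d'})$.
\end{enumerate}
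Here the rings are compared in positive degrees. In particular, in positive degrees $R(X,\Delta)$ is the union of the finitely generated rings $R(X^d,\Delta^d)$.
\end{thm}

\begin{rem}
The obstruction found in \cite{ak} is that an MMP on $\bar X$ may lower the different on one side of the conductor and not on the other. We lower the coefficients in advance, to the smallest values in $\Phi$ that still allow the poles of the forms of degree $d$. The different stays in $\Phi$ during the MMP, so it cannot drop any further. This arithmetic observation replaces the assumption on log centers in \cite{ak}.

The $X^d$ are in general not outputs of an MMP on $X$, and by \cite{k-two} the union need not stabilize.
\end{rem}

\begin{thm}\label{t2}
There is an integer $m(n,N)>0$ with the following property. Let $(X,\Delta)$ be a projective slc pair of dimension $n$ with coefficients in $\Phi$, and let $m$ be a positive multiple of $m(n,N)$. Let $Z$ be a stratum that is not contained in the stable base locus of $K_X+\Delta$. Then some element of $R_m(X,\Delta)$ does not vanish on $Z$, and the ratios of elements of $R_m(X,\Delta)$ generate $k_Z$.
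\end{thm}

The case $\Delta=0$ includes the following.

\begin{cor}
For every $n$ there is an $m>0$ such that, for every projective normal crossing variety $X$ of dimension $n$,
\begin{enumerate}
\item if $H^0(X,\omega_X^k)\neq 0$ for some $k>0$, then $H^0(X,\omega_X^m)\neq 0$, and
\item on each component that is not in the stable base locus, $|mK_X|$ defines a map birationally equivalent to the one given by $|kK_X|$ for all sufficiently divisible $k$. \qed
\end{enumerate}
\end{cor}

At the end we also show that Iitaka volumes of slc pairs satisfy the DCC.

\begin{say}[Results that we use]\label{inp}
The first two statements are taken from recent preprints, and our theorems depend on them. Both were known earlier in dimensions $\leq 3$.

(\ref{inp}.1) A projective lc pair with pseudo-effective log canonical class has a good minimal model \cite{oai-mm, oai-ab}. For a $\q$-factorial dlt pair, one is reached by an MMP with scaling \cite[4.1]{b-flip}. The same then holds over a projective base if the log canonical class is relatively $\q$-effective; add the pull-back of a sufficiently ample general divisor.

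(\ref{inp}.2) Fix a dimension and a finite set of rational coefficients. There is an $m>0$ such that $m(K_X+\Delta)$ is Cartier and linearly trivial for every projective slc pair with these data and $K_X+\Delta\simq 0$ \cite{oai-ind}.

(\ref{inp}.3) Let $(\bar X,\bar D+\bar\Delta)$ be a projective lc pair with ample log canonical class, and let $\tau$ be a generically fixed point free involution of $(\bar D^n,\diff\bar\Delta)$. These data are the normalization of an slc pair with ample log canonical class \cite[5.13]{k-book}. The underlying scheme depends only on $(\bar X,\bar D,\tau)$ \cite[5.3]{k-book}. The log canonical class of a projective slc pair is semiample if it is so on the normalization \cite{fg, hx}.

(\ref{inp}.4) Let $(W,\Theta)$ be a simple normal crossing pair with $\Theta$ a boundary, $f:W\to Y$ a projective morphism and $\cL$ a line bundle with $\cL-(K_W+\Theta)\simq f^*H$. Then every associated point of $R^1f_*\cL$ is the generic point of the image of a stratum. If $Y$ is projective and $H$ is ample, then $H^1(Y,f_*\cL)=0$ \cite{amb}, \cite[1.1]{f-van}.

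(\ref{inp}.5) Let $(Q,B)$ be a projective simple normal crossing pair, where $B$ has coefficients $\leq 1$, possibly negative. Let $f:Q\to T$ be a morphism to a normal projective variety such that $f_*\o_Q=\o_T$ and every stratum of $(Q,0)$ dominates $T$. Assume that $K_Q+B\simq f^*L$ and that $f_*\o_Q(\lceil -B^{<1}\rceil)$ has rank 1. For a prime divisor $P$ over $T$, let $t_P$ be the lc threshold of the pull-back of $P$ over its generic point, computed on a crepant model of the normalization of $(Q,B)$. For a projective birational morphism $\sigma:T'\to T$ set
$$
B_{T'}:=\textstyle\sum_{P\subset T'}(1-t_P)P
\qtq{and}
M_{T'}:=\sigma^*L-K_{T'}-B_{T'}.
$$
Then $M_{T'}$ is nef on every sufficiently high smooth model $T'$ \cite[1.2]{f-basic}.

(\ref{inp}.6) Fix integers $n,r>0$ and a DCC set $\Lambda\subset[0,1]$. There are a rational $0<e<1$ and an integer $m'>0$ with the following property. Let $(T,B)$ be projective and lc of dimension $\leq n$ with coefficients in $\Lambda$, let $rM$ be nef and Cartier, and assume that $K_T+B+M$ is big. Then $|\lfloor m(K_T+eB+M)\rfloor|$ is birational whenever $m'\mid m$. This combines \cite[8.1 and 1.3]{bz}.
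\end{say}

Theorem \ref{t1} is a special case of a statement about linear systems of forms. We need this extra generality later.

\begin{defn}[Logarithmic forms]\label{logf}
Let $X$ be projective and demi-normal, and let $d>0$ be even. A rational $d$-canonical form on $\bar X$ is {\it logarithmic} if its pole order is $\leq d$ along every divisor over $\bar X$. It is {\it glued} if, in addition, its residue on $\bar D^n$ is $\tau$-invariant.

Let $V\neq 0$ be a finite dimensional space of logarithmic $d$-canonical forms. Let $\bar X_V$ be the union of the components of $\bar X$ on which $V$ is not identically zero. For a divisor $E$ over $\bar X_V$ set
$$
b_V(E):=\tfrac1d\max_{s\in V}\,(\mbox{pole order of $s$ along $E$})\leq 1.
$$
For even $m>0$, let $\bar R_m(V)$ be the space of rational $m$-canonical forms on $\bar X_V$ with pole order $\leq m\up{b_V(E)}$ along every such $E$. We extend these forms by zero to $\bar X$, and let $R_m(V)\subset\bar R_m(V)$ be the subspace of glued forms.
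\end{defn}

The rounding can be done on a single model.

\begin{lem}\label{round}
Let $W$ be smooth and let $B=\sum b_jE_j$ have simple normal crossing support, with $b_j\leq 1$. Assume that the $E_j$ with $0<b_j<1$ are pairwise disjoint. Set $\theta_j:=\up{b_j}$ and $\Theta:=\sum\theta_jE_j$. Then
$$
c(E,W,\Theta)\leq\up{c(E,W,B)}\qtq{for every divisor $E$ over $W$.}
$$
\end{lem}

Proof. We may assume that $c(E,W,\Theta)>0$. We have
$$
1-c(E,W,\Theta)=\bigl(1-c(E,W,\textstyle\sum E_j)\bigr)+\sum(1-\theta_j)\ord_EE_j.
$$
The first term on the right is a non-negative integer, hence it is $0$. Likewise the center of $E$ lies on no $E_j$ with $\theta_j=0$. If it lies only on divisors with $b_j=1$, then $c(E,W,B)=1$ and we are done.

Otherwise it lies on exactly one divisor with fractional coefficient, say $E_1$. With $k:=\ord_EE_1$ we get
$$
1-c(E,W,\Theta)=k(1-\theta_1)\qtq{and}1-c(E,W,B)=k(1-b_1).
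$$
Write $\up{c(E,W,B)}=1-\psi$. Then $1-\psi/k$ is in $\Phi$ and is $\geq b_1$, so it is $\geq\theta_1$. Thus $\psi\leq k(1-\theta_1)$, as required. \qed

\begin{prop}\label{model}
Let $X$ be projective and demi-normal, and let $V\neq 0$ be a finite dimensional space of glued $d$-canonical forms. Then there is a good minimal model $(X',\Delta')$ with coefficients in $\Phi$ whose normalization $(\bar X',\Theta')$ is birational to $\bar X_V$ and which satisfies
$$
R_m(\bar X',\Theta')=\bar R_m(V)\qtq{and}R_m(X',\Delta')=R_m(V)
$$
for all even $m>0$.
\end{prop}

Proof. Choose a resolution $W\to\bar X_V$ that resolves the base locus of $V$ and on which $B:=\sum_{E\subset W}b_V(E)E$ has simple normal crossing support. Then $V$ generates $\o_W(d(K_W+B))$, so $b_V(E)=c(E,W,B)$ for every $E$ over $W$. By blowing up intersections as in the proof of \cite[2.36]{km}, we make the components of $B$ with coefficients in $(0,1)$ pairwise disjoint. Set $\Theta:=\up B$. Lemma \ref{round} gives $R_m(W,\Theta)=\bar R_m(V)$.

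Let $D\subset W$ be the birational transform of those components of the conductor on which $V$ has a nonzero residue. They have coefficient 1 in $B$ and in $\Theta$. Since $V$ is glued, $\tau$ induces a birational involution of each normal model of $D$. On all other components of the conductor, every element of $\bar R_m(V)$ has zero residue.

Next we construct $\bar X'$. Let $A$ be the pull-back to $W$ of a general very ample divisor on $X$. It is nef and big, and $(W,\Theta+A)$ is log smooth. By (\ref{inp}.1), a $(W,\Theta)$-MMP ends with a good minimal model $W^{\rm min}$. Let $W^{\rm min}\to Z$ be its Iitaka fibration. For a small rational $\epsilon_0>0$, the same steps are steps of a $(W,\Theta+\epsilon_0A)$-MMP. Let $(\bar X',\Theta'+\epsilon_0A')$ be the log canonical model over $Z$ of the resulting pair.

Then $K_{\bar X'}+\Theta'$ is the pull-back of an ample $\q$-divisor on $Z$, and $A'$ is ample over $Z$. On a common resolution with projections $p$ to $W$ and $q$ to $\bar X'$, the divisors
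$$
p^*(K_W+\Theta+\epsilon A)-q^*(K_{\bar X'}+\Theta'+\epsilon A')
\qtq{and}
q^*A'-p^*A
\eqno{(\ref{model}.1)}
$$
are effective and $q$-exceptional for $0\leq\epsilon\leq\epsilon_0$. For the second one this is the negativity lemma, since $A$ is nef. In particular $R_m(\bar X',\Theta')=\bar R_m(V)$.

Fix a rational $0<\epsilon\leq\epsilon_0$ such that $K_{\bar X'}+\Theta'+\epsilon A'$ is ample. Thus $\bar X'$ is the log canonical model of $(W,\Theta+\epsilon A)$. Multiplying a power of a general $s\in V$ by the sections of a large multiple of $A$ gives a pluricanonical subsystem of this pair that is an immersion at the generic points of $D$. So $W\map\bar X'$ is a local isomorphism there. Let $D'\subset\bar X'$ be the transform of $D$.

The main point is that $\tau$ acts regularly on $D'^n$. For a divisor $G$ over $D^n$ put
$$
\begin{array}{ll}
\theta(G):=c\bigl(G,D^n,\diff(\Theta-D)\bigr), & \alpha(G):=\ord_G(A|_{D^n}),\\
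\theta'(G):=c\bigl(G,D'^n,\diff(\Theta'-D')\bigr), & \alpha'(G):=\ord_G(A'|_{D'^n}),
\end{array}
$$
and $\beta(G):=b_{\res V}(G)$. The function $\alpha$ is $\tau$-invariant since $A$ comes from $X$, and $\beta$ is $\tau$-invariant since $V$ is glued.

The residues of $V$ generate the restriction of $\o_W(d(K_W+B))$ to $D^n$, so $\beta(G)=c\bigl(G,D^n,\diff(B-D)\bigr)$. Lemma \ref{round} applies to this pair as well. Combining it with the restriction of (\ref{model}.1) gives
$$
\theta'(G)+\epsilon\alpha'(G)\leq\theta(G)+\epsilon\alpha(G)\leq\up{\beta(G)}+\epsilon\alpha(G)
\qtq{for all $G$.}
\eqno{(\ref{model}.2)}
$$
Now let $G$ be a divisor on $D'^n$. Then $\theta'(G)\geq\beta(G)$ since $V\subset R_d(\bar X',\Theta')$, and $\theta'(G)\in\Phi$ by (\ref{not}.1). Using also the second divisor in (\ref{model}.1), we get
$$
\theta'(G)\geq\up{\beta(G)}\qtq{and}\alpha'(G)\geq\alpha(G)\qtq{for $G\subset D'^n$.}
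\eqno{(\ref{model}.3)}
$$
By (\ref{model}.2), both are equalities.

It follows from (\ref{model}.2--3) that, for sufficiently divisible $m$, the sections of
$$
m\bigl(K_{D'^n}+\diff(\Theta'-D'+\epsilon A')\bigr)
$$
are exactly the forms with pole order $\leq m\bigl(\up{\beta(G)}+\epsilon\alpha(G)\bigr)$ along every $G$ over $D^n$. This condition is $\tau$-invariant, and the displayed divisor is ample. Hence $\tau$ is a regular involution of $D'^n$. By the equalities in (\ref{model}.3), it preserves both $\diff(\Theta'-D')$ and $A'|_{D'^n}$.

Now (\ref{inp}.3) glues $\bar X'$ along $D'$ to a projective demi-normal scheme $X'$. Let $\Delta'$ be the image of $\Theta'-D'$. Applying (\ref{inp}.3) to two values of $\epsilon$ shows that $K_{X'}+\Delta'$ is $\q$-Cartier. So $(X',\Delta')$ is slc, and it is a good minimal model by the last part of (\ref{inp}.3). Its pluricanonical sections are the elements of $\bar R_m(V)$ with $\tau$-invariant residue on $D^n$, and these form $R_m(V)$. \qed

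\begin{say}[Proof of Theorem \ref{t1}]
Apply Proposition \ref{model} to $V:=R_d(X,\Delta)$. For a divisor $E\subset\bar X_V$ we have $b_V(E)\leq\coeff_E(\bar D+\bar\Delta)\in\Phi$, so the same bound holds for $\up{b_V(E)}$. Hence $R_m(V)\subset R_m(X,\Delta)$, and clearly $V\subset R_d(V)$. Replacing $d$ by a multiple can only enlarge $\bar X_V$ and increase $b_V$, which gives (4). \qed
\end{say}

We turn to Theorem \ref{t2}. The fibers that appear in its proof are not Calabi--Yau pairs, but each of their components is birational to one. Proposition \ref{model} shows that this is enough to bound the index.

\begin{defn}\label{type}
A normal projective pair $(X,B)$, with $B$ not necessarily effective, has {\it type $\Phi$} if each component is crepant birational to a projective lc pair with coefficients in $\Phi$.

If $(X,B)$ is log smooth of type $\Phi$, then so is each stratum with its different. For a divisor, extract it on a dlt modification of the lc model and use (\ref{not}.1). The general case follows by induction.
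\end{defn}

\begin{cor}\label{index}
There is an even multiple $m_0=m_0(n,N)$ of $N$ with the following property. Let $X$ be projective and demi-normal of dimension $\leq n$. Let $B$ be a $\q$-divisor whose support contains no component of the conductor. If $K_X+B\simq 0$ and $(\bar X,\bar D+\bar B)$ has type $\Phi$, then $m_0B$ is integral and $m_0(K_X+B)\sim 0$.
\end{cor}

Proof. Let $s$ generate $\o_X(d(K_X+B))$ for some even $d$, and apply Proposition \ref{model} to $V=\C s$. On each component, $\up{b_V(E)}=b_V(E)$ for every divisor $E$ on the lc model given by Definition \ref{type}. That model has $\q$-trivial log canonical class. So on each component the spaces $\bar R_m(V)$ have dimension $\leq 1$, and therefore $K_{X'}+\Delta'\simq 0$.

By the global ACC \cite[1.5]{hmx}, the coefficients of $\Delta'$ lie in a finite set depending only on $n,N$. By (\ref{inp}.2) there is a glued form $\omega\in R_{m_0}(V)$ of bounded degree $m_0$ that is nonzero on every component. On each component $\omega^d$ is a constant multiple of $s^{m_0}$, so $\dv\omega+m_0(\bar D+\bar B)=0$. Thus $\omega$ generates $\o_X(m_0(K_X+B))$ in codimension 1, hence everywhere. \qed

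\medskip

We also apply this over algebraic closures of complex function fields. These are abstractly isomorphic to $\C$.

\begin{say}[A normal crossing model]\label{snc}
From here through Proposition \ref{mm}, let $(X,\Delta)$ be a good minimal model of dimension $n$ with coefficients in $\Phi$, whose irreducible components are normal in codimension 1. Set $Y:=\proj R(X,\Delta)$. Then $K_X+\Delta$ is the pull-back of an ample $\q$-line bundle $H$ on $Y$.

By \cite[Thm.~1.2 and the remarks after it]{f-slc} there is a projective, crepant, birational morphism $(W_0,B_0)\to(X,\Delta)$ with connected fibers, where $W_0$ is a divisor on a smooth variety $U$, $B_0=B_U|_{W_0}$, and $W_0+B_U$ has simple normal crossing support. It is an isomorphism over the codimension 1 points of $X$.

Following \cite[Sec.~4]{amb}, blow up $U$ along the transforms of all strata of $(W_0,B_0)$, in order of increasing dimension. Let $W$ be the reduced preimage of $W_0$, and let $B$ be the restriction to $W$ of the birational transform of $B_U$. The morphism $g:(W,B)\to(W_0,B_0)$ is crepant and $B^{<1}=g^*B_0^{<1}$. Its fibers are connected, so $g_*\o_W=\o_{W_0}$.

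The components of $W$ correspond to the strata of $(W_0,B_0)$. Components that meet correspond to a chain of strata, and a divisor of $B^{=1}$ meets only components whose stratum it contains. This gives the first of the following properties.

(\ref{snc}.1) Every stratum of $(W,B)$ lies on a component of $W$ that has the same image in $W_0$.

(\ref{snc}.2) The normalization of $(W,B)$ has type $\Phi$. Indeed, the strata of $(W_0,B_0)$ have type $\Phi$. Each component of $W$ is crepant birational to the product of such a stratum with copies of $(\p^1,\{0,\infty\})$.

Let $f:W\to Y$ be the induced morphism and set
$$
\cL_m:=\o_W\bigl(m(K_W+B^{=1})+\lceil(m-1)B^{<1}\rceil\bigr).
$$
This is the pull-back of the analogous line bundle on $W_0$. So (\ref{not}.2) gives
$$
H^0(W,\cL_m)=R_m(X,\Delta)\qtq{if $m$ is an even multiple of $N$.}
\eqno{(\ref{snc}.3)}
$$
For a closed subset $Z\subset Y$, let $W_Z$ be the union of the components of $W$ that map into $Z$.
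\end{say}

\begin{lem}\label{ext}
For $m\geq 2$ the restriction $H^0(W,\cL_m)\to H^0(W_Z,\cL_m)$ is surjective.
\end{lem}

Proof. Let $W'$ be the union of the other components. The kernel of $\cL_m\to\cL_m|_{W_Z}$ is the line bundle $\cL':=\cL_m|_{W'}(-W_Z\cap W')$. With $\Theta:=B^{=1}+\{-(m-1)B^{<1}\}$ we have
$$
\cL'-(K_{W'}+\Theta|_{W'})\simq(m-1)f^*H.
$$
No stratum of $(W',\Theta|_{W'})$ lies in $W_Z$, so by (\ref{snc}.1) none maps into $Z$. By (\ref{inp}.4), the connecting map $f_*(\cL_m|_{W_Z})\to R^1f_*\cL'$ is zero and $H^1(Y,f_*\cL')=0$. \qed

\medskip

Let $T\subset Y$ be the image of a stratum of $(X,\Delta)$, and let $\bar T$ be its normalization. Let $Q=\bigcup Q_i$ be the union of the components of $W$ with image $T$. Define $B_Q$ and $B_i$ by adjunction from $K_W+B$ to $Q$ and to $Q_i$.

For sufficiently divisible $m$ we have $\cL_m\cong f^*\o_Y(mH)\otimes\o_W(\lceil-B^{<1}\rceil)$. By Lemma \ref{ext} and (\ref{snc}.3), the map $\o_Y\to f_*\o_{W_T}(\lceil-B^{<1}\rceil)$ is therefore surjective. On the generic fiber $Q_\eta$ of $Q\to T$ this says that
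$$
H^0(Q_\eta,\o_{Q_\eta})=H^0\bigl(Q_\eta,\o_{Q_\eta}(\lceil-B_Q^{<1}\rceil)\bigr)=\C(T).
\eqno{(\ref{ext}.1)}
$$

\begin{lem}\label{cbf}
Let $m_0$ be as in Corollary \ref{index}. There are a rational $m_0$-canonical form $\omega$ on $Q$, generating $\o(m_0(K_Q+B_Q))$ on $Q_\eta$, and a $\q$-divisor $L\simq H|_{\bar T}$ such that the following hold, with the notation of (\ref{inp}.5).
\begin{enumerate}
\item $\dv(\omega|_{Q_i})+m_0B_i=m_0f^*L$ for every $i$.
\item $t_P\geq 0$ for every $P$ over $\bar T$, and the coefficients of $B_{\bar T}$ lie in a DCC set $\Lambda\subset[0,1]$ depending only on $n,N$.
\item $m_0M_{T'}$ is nef and Cartier on every sufficiently high smooth model $T'$.
\end{enumerate}
\end{lem}

Proof. By (\ref{snc}.2), Corollary \ref{index} applies to the geometric generic fiber. By (\ref{ext}.1) the resulting trivialization can be chosen over $\C(T)$, and this is $\omega$. Choose any $L_0\simq H|_{\bar T}$. For sufficiently divisible $k$, the isomorphism $\o_Q(k(K_Q+B_Q))\cong f^*\o_Y(kH)$ gives a form $s$ with $\dv(s|_{Q_i})+kB_i=kf^*L_0$. Then $u:=\omega^{k/m_0}/s$ lies in $\C(T)$, and (1) holds with $L:=L_0+\frac1k\dv u$.

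The pairs $(Q_i,B_i)$ are sub-lc, so $t_P\geq 0$. Each has a crepant lc model with coefficients in $\Phi$. Its log canonical class is semiample, so it still maps to $\bar T$. For $P\subset\bar T$, the number $t_P$ is the lc threshold of a nonzero effective Cartier divisor on an open subset of one of these models. Hence $t_P\leq 1$, and the $t_P$ lie in a fixed ACC set by \cite[1.1]{hmx}. This proves (2).

For (3), blow up the strata of $(Q,0)$ that do not dominate $T$, in order of increasing dimension. Replace $(Q,B_Q)$ by its crepant birational transform. This does not change $Q_\eta$, and now all strata of $(Q,0)$ dominate $T$. The maps $Q_i\to\bar T$ therefore agree on the intersections and give a morphism $f:Q\to\bar T$. By (\ref{ext}.1) we have $f_*\o_Q=\o_{\bar T}$, and (\ref{inp}.5) applies. So $M_{T'}$ is nef. It remains to prove that
$$
m_0(\coeff_P\sigma^*L+t_P)\in\z\qtq{for every $P\subset T'$.}
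\eqno{(\ref{cbf}.4)}
$$

We work over a neighborhood of the generic point of $P$. By \cite{bvp}, after a further modification that does not change $Q_\eta$, we may assume that $Q$ maps to $T'$ and that $\supp B_Q\cup\supp f^*P$ lies in a simple normal crossing divisor. Set $\Gamma:=B_Q+t_Pf^*P$, and let $S\neq 0$ be the vertical part of $\Gamma^{=1}$. View $S$ as a projective scheme over $\C(P)$. It is demi-normal, and $K_S+\Gamma_S\simq 0$ where $\Gamma_S:=(\Gamma-S)|_S$.

We claim that the normalization of $(S,\Gamma_S)$ has type $\Phi$. Let $S_1\subset Q_i$ be a component of $S$. Let $\Gamma_i$ be the crepant divisor on $Q_i$ induced by $\Gamma$, and put $F:=\up{\Gamma_i}-\Gamma_i\geq 0$. Then $K_{Q_i}+\up{\Gamma_i}\sim_{\q,T'}F$. By (\ref{snc}.2), its restriction to the generic fiber has Kodaira dimension 0, as in the proof of Corollary \ref{index}.

Run an MMP for $(Q_i,\up{\Gamma_i})$ over $T'$ to a good minimal model, using (\ref{inp}.1) on a log smooth compactification. Only components of $F$ are contracted, so $S_1$ survives. The transform of $F$ is relatively semiample and trivial on the generic fiber. Hence it is numerically trivial over the generic point of $P$. By Zariski's lemma it is a multiple of the fiber near each connected component of the fiber. It does not contain $S_1$, so it is zero near the connected component containing $S_1$. There the minimal model is dlt, has coefficients in $\Phi$ and is crepant to $(Q_i,\Gamma_i)$. The claim follows from (\ref{not}.1).

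Now set $\cL:=\o_Q\bigl(m_0(K_Q+\Gamma^{=1})+\lceil(m_0-1)\Gamma^{<1}\rceil\bigr)$. By Corollary \ref{index} and (\ref{not}.2), $\cL|_S$ has a nonzero section. All strata of $(Q,\Gamma^{=1}-S)$ dominate $T'$, so $R^1f_*\cL(-S)$ is torsion free by (\ref{inp}.4). Thus the section extends to a section $s'$ of $\cL$ over the generic point of $P$.

On $Q_\eta$, the form $\omega$ identifies $\cL$ with $\o(\lceil-B_Q^{<1}\rceil)$. By (\ref{ext}.1), $s'=u'\omega$ for some $u'\in\C(T)$. Hence on each component
$$
\dv s'+m_0\Gamma_i=f^*\bigl(\dv u'+m_0\sigma^*L+m_0t_PP\bigr).
$$
The left side has coefficient 0 along some component of $S$. So the coefficient of $P$ on the right is 0, which proves (\ref{cbf}.4). \qed

\begin{prop}\label{mm}
There is an even $m_1=m_1(n,N)$ with the following property. Let $(X,\Delta)$ be as in Paragraph \ref{snc}, let $T\subset Y$ be the image of a stratum, and let $m$ be a positive multiple of $m_1$. Then there are $s_0,\dots,s_r\in R_m(X,\Delta)$ such that
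\begin{enumerate}
\item $s_0$ does not vanish on the strata with image $T$,
\item the ratios $s_j/s_0$ generate $\C(T)$, and
\item the $s_j$ vanish on every stratum whose image does not contain $T$.
\end{enumerate}
\end{prop}

Proof. Call a stratum of $(Q_i,B_i)$ {\it vertical} if it does not dominate $T$. An lc place over such a stratum restricts on $\C(T)$ to a multiple of $\ord_P$ for some divisor $P$ with $t_P=0$. Choose a log resolution $\sigma:T'\to\bar T$ as in Lemma \ref{cbf}.3 that contains one such $P$ for each vertical stratum.

Let $B'$ be the birational transform of $B_{\bar T}$ plus the reduced exceptional divisor. Then $B'-B_{T'}$ is effective and exceptional, so $K_{T'}+B'+M_{T'}$ is big. Apply (\ref{inp}.6) with $r=m_0$ and the set $\Lambda\cup\{1\}$, and put $m_1:=m_0m'$. We get nonzero $u_0,\dots,u_r\in\C(T)$ whose ratios generate $\C(T)$ and which satisfy
$$
\dv u_j+m(K_{T'}+eB'+M_{T'})\geq 0.
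$$
If $T$ is a point, take $u_0=1$.

Pushing forward shows that $\dv u_j+mL\geq 0$ on $\bar T$. The pull-back of this divisor has coefficient $\geq m(1-e)>0$ along each $P\subset T'$ with $t_P=0$. By Lemma \ref{cbf}.1 and (\ref{not}.2), $u_j\omega^{m/m_0}$ is therefore a section of $\cL_m|_{Q_i}$ that vanishes on all vertical strata.

Let $Z$ be the union of $T$ and of all images of components of $W$ that do not contain $T$. Take $u_j\omega^{m/m_0}$ on the $Q_i$, and $0$ on the other components of $W_Z$. These sections agree on the double divisors that dominate $T$, because $\omega$ is a section on $Q_\eta$. On all other double divisors they vanish. So they define a section of $\cL_m|_{W_Z}$. By Lemma \ref{ext} and (\ref{snc}.3), it extends to the required $s_j\in R_m(X,\Delta)$. \qed

\begin{say}[Proof of Theorem \ref{t2}]\label{pf2}
We show that $m(n,N):=2m_1$ works. By \cite[5.23]{k-book} there is a double cover $(\tilde X,\tilde\Delta)\to(X,\Delta)$, \'etale in codimension 1, whose components are normal in codimension 1. Let $\iota$ be its involution and set $\tilde R:=R(\tilde X,\tilde\Delta)$. Then $R(X,\Delta)=\tilde R^\iota$. Choose a stratum $\tilde Z$ over $Z$, and let $\mathfrak p\subset\tilde R$ be the prime ideal of sections vanishing on it.

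The field $k_{\tilde Z}$ is finitely generated. So we can choose $d$ such that $\tilde R_d\not\subset\mathfrak p$ and the ratios from $\tilde R_d$ generate $k_{\tilde Z}$. If $\iota\mathfrak p\neq\mathfrak p$ then $\iota\mathfrak p\not\subset\mathfrak p$, and we also require that $\tilde R_d$ contain an element of $\iota\mathfrak p\setminus\mathfrak p$.

Let $(\tilde X^d,\tilde\Delta^d)$ be the model given by Theorem \ref{t1}. Its conductor is a part of the conductor of $\tilde X$, glued in the same way, so its components are normal in codimension 1. Choose $E$ over $\tilde Z$ as in Definition \ref{strata}. If $E$ is an lc place, some element of $\tilde R_d$ has a pole of order $d$ along it, so $E$ is also an lc place of $(\tilde X^d,\tilde\Delta^d)$. If $E$ is a component, it is also one of $\tilde X^d$. In both cases we get a stratum of $\tilde X^d$. By (\ref{t1}.3) and the choice of $d$, its image $T$ in $\proj R(\tilde X^d,\tilde\Delta^d)$ has function field $k_{\tilde Z}$. In the same way $\iota\tilde Z$ gives a subvariety $T^\iota$.

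Assume first that $\iota\mathfrak p\neq\mathfrak p$. Then $T^\iota$ does not contain $T$. Proposition \ref{mm} gives $s_j\in\tilde R_m$ that vanish on $\iota\tilde Z$ and whose ratios generate $k_{\tilde Z}$. The sections $s_j+\iota s_j\in R_m(X,\Delta)$ have the same residues along $E$, and we are done.

Assume next that $\iota\mathfrak p=\mathfrak p$. Then $\iota$ acts on $\tilde R/\mathfrak p$ and on $k_{\tilde Z}$. Let $V=V_+\oplus V_-$ be the eigenspace decomposition of the part of degree $m/2$ of $\tilde R/\mathfrak p$. By Proposition \ref{mm}, $V\neq 0$ and its ratios generate $k_{\tilde Z}$.

Every $\iota$-invariant element of $k_{\tilde Z}$ is then a ratio of invariant polynomials of even degree in $V$; multiply numerator and denominator by the conjugate of the denominator. These polynomials are generated by $V_+\cdot V_+$ and $V_-\cdot V_-$. Such products lift to $R_m(X,\Delta)$ by averaging. Since $k_Z\subset k_{\tilde Z}^{\,\iota}$, the proof is complete. \qed
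\end{say}

The same two steps also control the growth of the plurigenera. Assume that $R_m(X,\Delta)\neq 0$ for some $m>0$, and let $\kappa$ be the largest transcendence degree of the Iitaka field of a component. The {\it Iitaka volume} of $(X,\Delta)$ is the limit of $\kappa!\,m^{-\kappa}\dim R_m(X,\Delta)$ over sufficiently divisible $m$.

\begin{cor}
The Iitaka volumes of projective slc pairs of dimension $n$ with coefficients in $\Phi$ exist and form a DCC set.
\end{cor}

Proof. Set $R:=R(X,\Delta)$. Let $\mathfrak p_1,\dots,\mathfrak p_r$ be the minimal ones among the ideals of sections vanishing on a component, leaving out the components in the stable base locus. In positive degrees $R$ embeds into $\prod R/\mathfrak p_i$. Conversely, choose homogeneous $a_i\notin\mathfrak p_i$ of positive degree that lie in all the other $\mathfrak p_j$. Multiplication by the $a_i$ embeds $\bigoplus R/\mathfrak p_i$ into $R$, with shifts of degrees.

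Each $R/\mathfrak p_i$ is a graded linear series on a variety. By \cite{kk}, its growth coefficient exists and is the limit of the growth coefficients of the subalgebras generated in a single sufficiently divisible degree. So the Iitaka volume exists and is the sum of these coefficients. With the notation of Paragraph \ref{pf2}, it is therefore the increasing limit of the corresponding volumes of the rings $R(\tilde X^d,\tilde\Delta^d)^\iota$. These rings are defined, because the spaces in Definition \ref{logf} are $\iota$-stable.

Each of the latter volumes is a finite sum of numbers $(L^\kappa)$ or $\frac12(L^\kappa)$, with $L$ as in Lemma \ref{cbf}. Here $(L^\kappa)$ is the volume of $K_{T'}+B'+M_{T'}$, where $(T',B')$ is lc with coefficients in $\Lambda\cup\{1\}$ and $m_0M_{T'}$ is nef and Cartier. In bounded dimension such volumes form a DCC set \cite{b-vol}. For sets of non-negative numbers, the DCC is preserved by taking finite sums and increasing limits. \qed

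\end{document}
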